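\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{oldthm}{Miyatani's Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
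\DeclareMathOperator{\Nm}{Nm}

\title{$p$-adic Generalized Hypergeometric $\sD$-modules with Arbitrary Parameters.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the parameters for which a $p$-adic hypergeometric $\sD$-module is an overconvergent isocrystal of the expected rank, those for which it is the convolution of its rank one factors, and those for which it has a Frobenius structure with respect to some power of $p$. The first property holds on all of $\bZ_p$. The second is equivalent to a one-sided Diophantine condition.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}

By a theorem of Katz \cite[5.3.1]{Katz}, an irreducible hypergeometric $\sD$-module over the complex numbers is a multiplicative convolution of hypergeometric $\sD$-modules with one parameter each. Miyatani \cite{Miy1} found the analogue in Berthelot's theory of arithmetic $\sD$-modules.

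To recall it, let $K$ be a complete discrete valuation field of characteristic zero with valuation ring $V$ and residue field $k=\mathbb F_q$, and let $\pi\in K$ satisfy $\pi^{q-1}=(-p)^{(q-1)/(p-1)}$. Write $\theta=x\partial$ and $\sD=\sD^\dag_{\widehat{\mathbb P^1_V},\bQ}({}^\dag\{0,\infty\})$. For sequences $\balpha=(\alpha_1,\dots,\alpha_m)$ and $\bbeta=(\beta_1,\dots,\beta_n)$ in $K$, not both empty, put
\begin{align*}
\Hyp_\pi(\balpha;\bbeta)&=\prod_{i=1}^m(\theta-\alpha_i)-(-1)^{m+np}\pi^{m-n}x\prod_{j=1}^n(\theta-\beta_j),\\
\sH_\pi(\balpha;\bbeta)&=\sD/\sD\Hyp_\pi(\balpha;\bbeta),\\
\sC_\pi(\balpha;\bbeta)&=\sH_\pi(\alpha_1;\emptyset)\ast\dots\ast\sH_\pi(\alpha_m;\emptyset)\ast\sH_\pi(\emptyset;\beta_1)\ast\dots\ast\sH_\pi(\emptyset;\beta_n).
\end{align*}
Here $\ast$ is the convolution defined by the ordinary push-forward. Let $r=\max\{m,n\}$. Let $X$ be the torus $\Gm$ over $k$ if $m\ne n$, and $\Gm\setminus\{1\}$ if $m=n$.

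\begin{oldthm}
Suppose that all parameters lie in $\frac1{q-1}\bZ$ and that no $\alpha_i-\beta_j$ is an integer. Then $\sH_\pi(\balpha;\bbeta)\cong\sC_\pi(\balpha;\bbeta)$. On $X$, this module is an overconvergent $F$-isocrystal of rank $r$ whose Frobenius traces are, up to sign, Katz's hypergeometric sums.
\end{oldthm}

Miyatani expected the overconvergence to persist under a non-Liouville condition. He later extended the convolution formula to parameters in $\bZ_p$ such that no $\alpha_i-\beta_j$ is an integer or a $p$-adic Liouville number \cite{Miy2}.

Our aim is to replace these hypotheses by necessary and sufficient conditions. A number $\gamma\in\bZ_p$ \emph{has type $1$} if
\[
\liminf_{t\to+\infty}|\gamma-t|^{1/t}=1\qquad(t\in\bZ).
\]
Thus $\gamma$ is non-Liouville exactly when both $\gamma$ and $-\gamma$ have type $1$. A sequence in $\bZ_p$ is \emph{$q$-stable} if the multiset of its classes modulo $\bZ$ is invariant under multiplication by $q$. We write $F$ for the $K$-linear Frobenius $x\mapsto x^q$.

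\begin{mainthm}
\textup{(i)} The restriction of $\sH_\pi(\balpha;\bbeta)$ to $X$ is an overconvergent isocrystal of rank $r$ if and only if all parameters lie in $\bZ_p$.

In the following, assume that they do.

\textup{(ii)} The complex $\sC_\pi(\balpha;\bbeta)$ is coherent if and only if every $\alpha_i-\beta_j$ has type $1$. It is isomorphic to $\sH_\pi(\balpha;\bbeta)$ if and only if, in addition, no $\alpha_i-\beta_j$ is a positive integer.

\textup{(iii)} We have $F^*\sH_\pi(\balpha;\bbeta)\cong\sH_\pi(q\balpha;q\bbeta)$. The isocrystal in \textup{(i)} has a Frobenius structure with respect to some power of $F$ if and only if all parameters are rational.

\textup{(iv)} Suppose that no $\alpha_i-\beta_j$ is an integer $\le0$. Then the isocrystal has a Frobenius structure with respect to $F$ if and only if $\balpha$ and $\bbeta$ are $q$-stable. In that case it has one whose traces are the hypergeometric sums of Definition \ref{def:sum}.
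\end{mainthm}

So Liouville numbers play no role in the overconvergence, whereas the convolution formula needs exactly one half of the non-Liouville condition and one half of the non-integrality condition. Example \ref{ex} shows that the two halves differ.

We deduce (ii) from a criterion for convolutions of hypergeometric modules of arbitrary ranks (Theorem \ref{thm:conv}). It imposes no condition on two parameters of the same factor, so the factors may be reducible and may have Liouville exponents. One point is left open: if positive and non-positive integers both occur among the $\alpha_i-\beta_j$, we do not in general determine the least power of $F$ in (iii).
\vspace{10pt}

The proofs run as follows. We regard $\sD$ as a ring of difference operators whose coefficients are locally analytic functions of $\theta\in\bZ_p$. A convolution of $N$ factors then becomes a completed chain complex of the cubical lattice $\bZ^N$. Under the condition in (ii), we retract this complex onto its diagonal with subexponential bounds. The key is a B\'ezout identity which comes from the Chu--Vandermonde formula and the minimax inequality. When the type condition fails, we detect infinitely many generators by means of approximate solutions of the hypergeometric recurrence. Part (i) rests on the Dwork--Robba bound and on a computation of fibers. The Frobenius isomorphism is written down explicitly, and its traces are computed by a fixed point formula on $\bZ_p$. Overholonomicity and $\ell$-adic sheaves are not used.
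\vspace{10pt}

Apart from \cite{Miy1,Miy2}, the closest work is that of Liu and Zhang \cite{LZ} on $p$-adic GKZ systems. Using a contracting homotopy, they prove a comparison theorem under a $p$-adic semi-nonresonance condition. They also prove coherence under a non-Liouville condition, illustrate that condition by an example, and obtain $F$-isocrystals for all parameters in $\frac1{q-1}\bZ$. The ``if'' parts of (ii) are close to these results. What we add to the convolution problem is the converse statements and the case of arbitrary factors.

On the level of differential equations, solvability and Frobenius intertwiners for $p$-adic integer parameters go back to Dwork \cite{Dw1}. For Frobenius structures on irreducible equations with rational parameters, see also Kedlaya \cite{Ked}, Crew \cite{Crew} and Vargas-Montoya \cite{VM}. The ``if'' parts of (i), (iii) and (iv) extend this picture to the $\sD^\dag$-modules, reducible ones included. We also borrow several ideas. The passage to difference equations is the algebraic Mellin transform \cite{LS}, and the appearance of $\Gamma_p$ as a Frobenius is due to Boyarsky \cite{Boy}. Lemma \ref{lem:exp} adapts Dwork's treatment \cite{Dw2} of the exponents of Christol and Mebkhout \cite{CM}. Sums as in Definition \ref{def:sum} were considered by Katz and by Beukers \cite{Beu}.
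\vspace{10pt}

Section 1 collects facts and estimates on $\sD$. Section 2 studies convolutions and proves (ii). Section 3 proves (i). Section 4 treats Frobenius structures and proves (iii) and (iv).

\subsection{Conventions and Notations.}

We normalize $|p|=p^{-1}$, so that $|\pi|=p^{-1/(p-1)}$. The archimedean absolute value is $|\cdot|_\infty$. The Gauss norm of the disc with center $s$ and radius $\delta$ is $|\cdot|_{s,\delta}$. A quantity is $\le p^{o(d)}$ if it is $O(p^{\varepsilon d})$ for every $\varepsilon>0$. Implied constants may depend on the parameters.

We put $\sP=\widehat{\mathbb P^1_V}$ and refer to \cite{Ber1,Ber2} for arithmetic $\sD$-modules. Exterior products are not shifted, and relative de Rham complexes end in degree $0$. This differs from \cite{Miy1,Miy2} by a shift.

The extension of $k$ of degree $d$ is $k_d$, and $\tilde\xi$ is the Teichm\"uller lift of $\xi$. Dwork's series $\exp(\pi(z-z^{q^d}))$ has radius of convergence $>1$. Its value at $\tilde\xi$, for $\xi\in k_d$, is $\psi(\Tr_{k_d/k}\xi)$, where $\psi$ is the additive character of $k$ attached to $\pi$; see \cite[1.3]{Miy1}.

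\section{Arithmetic $\sD$-modules on the Torus.}

\subsection{Global sections.}

Let $D$ be the ring of algebraic differential operators on $\Gm$ over $K$. It is generated by $x^{\pm1}$ and $\theta$, and we have $f(\theta)x=xf(\theta+1)$ and $x^j\partial^{[j]}=\binom\theta j$. For $u=\sum a_{l,j}x^l\binom\theta j\in D$, put
\[
\|u\|=\max|a_{l,j}|,\qquad \deg u=\max\{|l|_\infty+j: a_{l,j}\neq0\}.
\]
By Mahler's theorem, $\|f\|=\sup_{s\in\bZ_p}|f(s)|$ for $f\in K[\theta]$. The norm is submultiplicative and the degree is subadditive.

Let $\sD_N$ be the sheaf of arithmetic differential operators on $\sP^N$ with overconvergent singularities along the complement of the torus. Thus $\sD_1=\sD$.

\begin{theorem}[{\cite[5.3.3]{Huy1}, \cite{Huy2}}]\label{thm:affine}
Coherent $\sD_N$-modules have no higher cohomology, and $\Gamma$ is an equivalence from them to coherent modules over $B_N=\Gamma(\sP^N,\sD_N)$. In multi-index notation, $B_N$ consists of the series $\sum a_{l,j}x^l\binom\theta j$ whose coefficients decay exponentially in $(l,j)$.
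\end{theorem}

Put $B=B_1$. Let $\Lambda_h$ be the Banach algebra of functions $\bZ_p\to K$ given, around each $s\in\bZ_p$, by a series converging on the closed disc of radius $p^{-h}$. Its norm is $\max_s|\cdot|_{s,p^{-h}}$. Then $\Lambda=\bigcup_h\Lambda_h$ is the ring of locally analytic functions. By Amice's theorem \cite{Ami}, the functions $\lfloor j/p^h\rfloor!\binom\theta j$ form an orthonormal basis of $\Lambda_h$. Hence $B$ is the ring of series $\sum_{l\in\bZ}x^lf_l(\theta)$ in which the $f_l$ lie in a common $\Lambda_h$ and decay exponentially there.

\subsection{Pochhammer symbols.}

Put $[z]_j=\pi^{-j}z(z-1)\cdots(z-j+1)$. A \emph{block} is a polynomial $\pm[\theta-\gamma]_j$ with $\gamma\in\bZ_p$ and $j\ge0$.

\begin{lemma}\label{lem:block}
\textup{(i)} For $z\in\bZ_p$ and $j\ge1$, we have $\min_{0\le t<j}|z-t|\le|[z]_j|\le pj$.

\textup{(ii)} Let $f=gb$ in $K[\theta]$, where $b$ is a product of $\nu$ blocks. If $d\ge\max\{1,\deg f\}$, then $\|g\|\le d^\nu\|f\|$.
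\end{lemma}

\begin{proof}
(i) Legendre's formula gives $1\le|j!/\pi^j|\le pj$, and $\binom zj\in\bZ_p$. This proves the upper bound. Let $t_0$ attain the minimum. Then $|z-t|\ge|t-t_0|$ for $0\le t<j$, so
\[
|[z]_j|\ge|z-t_0|\cdot|t_0!\,(j-1-t_0)!\,\pi^{-j}|\ge|z-t_0|.
\]

(ii) The proof of the lower bound works for $z$ in any valued extension of $K$. Hence $|b|_{s,1/d}\ge d^{-\nu}$ for $s\in\bZ_p$. For $|z|\le1/d$ and $1\le i\le d$, we have $|\binom zi|=|z/i|\prod_{0<t<i}|(z-t)/t|\le1$. So Vandermonde's identity gives $|\binom\theta j|_{s,1/d}\le1$ for $j\le d$, and therefore $|f|_{s,1/d}\le\|f\|$. It follows that $|g(s)|\le|g|_{s,1/d}\le d^\nu\|f\|$.
\end{proof}

\subsection{Weak completions.}

A \emph{weighted module} is a free left $D$-module $Y$ with a basis $(b_i)$ and weights $\omega_i\in\bZ_{\ge0}$, each weight occurring finitely often. We put $\deg\sum u_ib_i=\max_{u_i\ne0}(\deg u_i+\omega_i)$ and $\|\sum u_ib_i\|=\max\|u_i\|$. A $D$-linear map $\sigma$ between weighted modules is \emph{moderate} if
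\[
\deg\sigma(b_i)=O(\omega_i+1)\quad\text{and}\quad\|\sigma(b_i)\|\le p^{o(\omega_i)}.
\]
Sums and composites of moderate maps are moderate.

For an affine open $U\subset\sP$, the ring $\sD(U)$ is the union of Berthelot's Banach algebras of level $h$, with norms $\|\cdot\|_h$. Let $Y^\dag$ be the $\sD$-module whose sections over $U$ are the series $\sum u_ib_i$ with $\|u_i\|_h=O(\eta^{\omega_i})$ for some $h$ and some $\eta<1$.

\begin{lemma}\label{lem:moderate}
A moderate map $Y\to Y'$ extends functorially to a $\sD$-linear map $Y^\dag\to Y'^\dag$.
\end{lemma}

\begin{proof}
The elements $\lfloor j/p^h\rfloor!\binom\theta j$ and $px^l$ with $|l|_\infty\le p^{h+1}$ are integral at level $h$. Hence $\|u\|_h\le C_h\rho_h^{\deg u}\|u\|$ for $u\in D$, where $\rho_h\to1$ as $h\to\infty$. Let $(\sigma_{ij})$ be the matrix of the map and let $\sum u_ib_i$ be as above. We may increase $h$ without changing $\eta$, and for large $h$ we get $\|u_i\sigma_{ij}\|_h=O(\eta^{\omega_i/2})$. Since $\sigma_{ij}=0$ unless $\omega'_j=O(\omega_i+1)$, the sums $\sum_iu_i\sigma_{ij}$ converge and decay exponentially in $\omega'_j$.
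\end{proof}

\section{$p$-adic Hypergeometric $\sD$-modules and Convolution.}

\subsection{Hypergeometric differential operators.}

\begin{definition}
A \emph{hypergeometric pair} consists of two polynomials
\[
P=\prod_{i=1}^m\frac{\theta-\alpha_i}{\epsilon_i\pi},\qquad Q=\prod_{j=1}^n\frac{\theta-\beta_j}{\epsilon'_j\pi},
\]
where $m,n\ge0$ and $\epsilon_i,\epsilon'_j\in\{\pm1\}$. We put $L=P-xQ$ and $\sH(P,Q)=\sD/\sD L$. Unless stated otherwise, the parameters $\alpha_i,\beta_j$ lie in $\bZ_p$.
\end{definition}

The signs $\epsilon_i=-1$ and $\epsilon'_j=(-1)^p$ give $\sH_\pi(\balpha;\bbeta)$. The inversion $x\mapsto x^{-1}$ replaces $(P,Q)$ by $(Q(-\theta),P(-\theta))$. We write $P_{a,b}=\prod_{t=a}^bP(\theta-t)$, and similarly $Q_{a,b}$. These are products of $m$ and of $n$ blocks.

Let $M(P,Q)$ be the chain complex $D\to D$ in degrees $1,0$ whose differential $\bd$ is right multiplication by $L$. Over $K[\theta]$, it has the basis $w_l=x^l$ in degree $1$ and $v_l=x^l$ in degree $0$, and
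\[
\bd w_l=P(\theta-l)v_l-Q(\theta-l-1)v_{l+1}.
\]
For $a\le b$, the chain $W_{a,b}=\sum_{i=a}^{b-1}Q_{a+1,i}P_{i+1,b-1}w_i$ telescopes:
\begin{equation}\label{eq:tel}
\bd W_{a,b}=P_{a,b-1}v_a-Q_{a+1,b}v_b.
\end{equation}

\begin{lemma}\label{lem:div}
\textup{(i)} If $y\in D$ and $d\ge\max\{2,\deg yL\}$, then $\deg y=O(d)$ and $\|y\|\le d^{O(1)}\|yL\|$.

\textup{(ii)} Right multiplication by $L$ is injective on $\sD$. Thus $M(P,Q)^\dag$ is a resolution of $\sH(P,Q)$.
\end{lemma}

\begin{proof}
(i) Write $y=\sum_{l=a}^bg_lw_l$ with $g_ag_b\ne0$, and $\bd y=\sum f_lv_l$. Then $f_l=g_lP(\theta-l)-g_{l-1}Q(\theta-l)$. In particular $f_af_{b+1}\ne0$, so $a,b=O(d)$. By induction,
\[
g_lP_{a,l}=\sum_{i=a}^lf_iP_{a,i-1}Q_{i+1,l}.
\]
Now apply both parts of Lemma \ref{lem:block}.

(ii) By Theorem \ref{thm:affine}, we may work in $B$. If $(\sum g_l(\theta)x^l)L=0$, then $g_lP_{a+1,l}=g_aQ_{a+1,l}$ for $l\ge a$. Take $s\in\bZ_p$ such that every $s-\beta_j$ is a non-integer of type $1$. As $l\to+\infty$, the left-hand side decays exponentially at $s$, while $|Q_{a+1,l}(s)|\ge p^{-o(l)}$. Hence $g_a(s)=0$. Such $s$ have full measure by the Borel--Cantelli lemma, so $g_a=0$.
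\end{proof}

The next lemma is a form of the classical contiguity relations. Put $\sK_\gamma=\sD/\sD(\theta-\gamma)$ and $R=\{(i,j):\alpha_i-\beta_j\in\bZ_{>0}\}$.

\begin{lemma}\label{lem:contig}
\textup{(i)} If one parameter is changed by $1$, the two modules are related by a morphism, which is an isomorphism if $R$ is unchanged. Otherwise its cone is $\sK_\gamma\oplus\sK_\gamma[1]$, where $\gamma$ is congruent modulo $\bZ$ both to some $\alpha_i$ and to some $\beta_j$.

\textup{(ii)} For fixed signs, the isomorphism class of $\sH(P,Q)$ depends only on $R$ and on the parameters modulo $\bZ$.
\end{lemma}

\begin{proof}
(i) Let $L'$ be obtained by replacing $\alpha_i$ by $\alpha_i+1$. Then $L'(\theta-\alpha_i)=(\theta-\alpha_i-1)L$. This gives an injective map of the resolutions, with cokernel the complex $\sK_{\alpha_i+1}\to\sK_{\alpha_i}$, $1\mapsto-Q(\alpha_i)x$. Similarly, if $\beta_j$ is replaced by $\beta_j-1$, then $L'(\theta-\beta_j)=(\theta-\beta_j)L$, and the cokernel is multiplication by $P(\beta_j)$ on $\sK_{\beta_j}$. In both cases the differential of the cokernel is zero if $R$ changes, and is bijective otherwise.

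(ii) Consider two systems of parameters with the same classes and the same $R$. Within each class, order the indices so that the first system increases, placing $\alpha$'s before $\beta$'s in case of a tie. Choose a congruent third system which is strictly increasing in this order and lies above all entries of both. Starting from either system, raise the entries to those of the third by unit steps, the last index first. No step changes $R$.
\end{proof}

\subsection{The convolution complex.}

Let $\mu\colon\Gm^N\to\Gm$ be the multiplication. We use the coordinates $t_\nu=x_\nu$ $(\nu<N)$ and $x=x_1\cdots x_N$. This monomial substitution preserves $B_N$, hence the category of coherent modules, and it lets $\mu$ extend to the last projection $\sP^N\to\sP$. For coherent complexes $\sH_\nu$, the convolution is
\[
\sH_1\ast\dots\ast\sH_N=\mu_+(\sH_1\boxtimes\dots\boxtimes\sH_N)\in D^{\mathrm b}(\sD).
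\]
It is a triangulated functor in each variable.

From now on, $\sH_\nu=\sH(P_\nu,Q_\nu)$. Let $C$ be the tensor product over $K[\theta]$ of the complexes $M(P_\nu,Q_\nu)$, with $x$ acting on all factors at once. Its $K[\theta]$-basis is indexed by the cells of the cubical lattice $\bZ^N$, and $v_l$ denotes the vertex $l\in\bZ^N$. The cells whose last index is $0$ form a $D$-basis. We give such a cell the weight $\sum|l_\nu|_\infty$.

\begin{proposition}\label{prop:complex}
The convolution $\sH_1\ast\dots\ast\sH_N$ is represented by $C^\dag$, and its derived global sections are represented by $\Gamma(\sP,C^\dag)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:div} (ii), the exterior product is the Koszul complex of the right multiplications by the $L_\nu(x_\nu,\theta_\nu)$ on $\sD_N$. The push-forward of $\sD_N$ is $R\mu_*$ of its relative de Rham complex. The latter is the Koszul complex of the left multiplications by $\vartheta_\nu=t_\nu\partial_{t_\nu}=\theta_\nu-\theta_N$.

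Let $U\subset\sP$ be an affine open, and cover $\sP^{N-1}\times U$ by the standard charts. Splitting Laurent series in each $t_\nu$ into their non-negative and negative parts shows that the \v Cech complex of $\sD_N$ has no higher cohomology. Its $H^0$ consists of the series $\sum u_{j,l}\binom\vartheta jt^l$ in which the $u_{j,l}\in\sD(U)$ decay exponentially at some level.

Since $\vartheta_\nu\binom{\vartheta_\nu-1}{j}=(j+1)\binom{\vartheta_\nu}{j+1}$, left multiplication by $\vartheta_\nu$ is injective on such series, and its cokernel is given by setting $\vartheta_\nu=0$. Doing this for each $\nu$, we find that $\mu_+\sD_N$ is the sheaf of series $\sum u_lt^l$, that is, $(D^{\otimes_{K[\theta]}N})^\dag$. The $L_\nu$ induce the differential of $C$ on it. The same computation with $B_N$, together with Theorem \ref{thm:affine}, gives the second assertion.
\end{proof}

For two pairs $(P,Q)$ and $(P',Q')$, define a $D$-linear chain map $\Delta\colon M(PP',QQ')\to M(P,Q)\otimes M(P',Q')$ by
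\[
\Delta v''_l=v_l\otimes v'_l,\qquad
\Delta w''_l=P'(\theta-l)\,w_l\otimes v'_l+Q(\theta-l-1)\,v_{l+1}\otimes w'_l.
\]
By iteration we obtain a morphism
\[
\Delta\colon\sH(P_1\cdots P_N,Q_1\cdots Q_N)\longrightarrow\sH_1\ast\dots\ast\sH_N.
\]
A \emph{cross difference} is a number $\alpha-\beta$, where $\alpha$ is a root of $P_\nu$, $\beta$ is a root of $Q_{\nu'}$, and $\nu\ne\nu'$. The next two subsections prove the following theorem.

\begin{theorem}\label{thm:conv}
\textup{(i)} The convolution $\sH_1\ast\dots\ast\sH_N$ lies in $D^{\mathrm b}_{\mathrm{coh}}(\sD)$ if and only if every cross difference has type $1$.

\textup{(ii)} The morphism $\Delta$ is an isomorphism if and only if every cross difference has type $1$ and none is a positive integer.
\end{theorem}

\subsection{Sufficiency of the conditions.}

\begin{lemma}\label{lem:bezout}
Let $\alpha'_i$ be the roots of $P'$ and $\beta_j$ those of $Q$. Suppose that each $\alpha'_i-\beta_j$ has type $1$ and is not a positive integer. Then for every $d\ge1$ there are $u_0,\dots,u_d\in K[\theta]$, of degree $O(d)$ and norm $\le p^{o(d)}$, such that
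\[
\sum_{a=0}^du_aP'_{0,a-1}Q_{a+1,d}=1.
\]
\end{lemma}

\begin{proof}
This is trivial if $P'=1$ or $Q=1$. Otherwise, the Chu--Vandermonde formula gives, for each $(i,j)$,
\[
[\beta_j-\alpha'_i+d]_d=\sum_{a=0}^d\binom da[\theta-\alpha'_i]_a\,[\beta_j+d-\theta]_{d-a}.
\]
By Lemma \ref{lem:block} (i), the constant on the left has absolute value at least $\min_{1\le t\le d}|\alpha'_i-\beta_j-t|$. This minimum is non-zero and $\ge p^{-o(d)}$.

Multiply these identities over all $(i,j)$. The terms on the right are indexed by matrices $(a_{ij})$. For each matrix, the minimax inequality provides an integer $a$ with
\[
\max_j\min_ia_{ij}\le a\le\min_i\max_ja_{ij}.
\]
For each $i$, some $a_{ij}$ is $\ge a$, and then $[\theta-\alpha'_i]_a$ divides $[\theta-\alpha'_i]_{a_{ij}}$. For each $j$, some $a_{ij}$ is $\le a$, and then $[\beta_j+d-\theta]_{d-a}$ divides $[\beta_j+d-\theta]_{d-a_{ij}}$. All the quotients are blocks. Hence the term is the product of $P'_{0,a-1}Q_{a+1,d}$, an integer, and a bounded number of blocks of degree $\le d$. These blocks have norm $\le pd$. Dividing by the constant on the left proves the lemma.
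\end{proof}

\begin{proposition}\label{prop:homotopy}
Let $N=2$ and assume the condition in Theorem \ref{thm:conv} \textup{(ii)}. Then the cone $Z$ of $\Delta\colon M''=M(PP',QQ')\to C$ has a moderate contracting homotopy.
\end{proposition}

\begin{proof}
\emph{Step 1: $Z$ is exact.} Let $C^{(j)}$ be spanned by the cells all of whose vertices $(l,l')$ satisfy $|l-l'|_\infty\le j$. For $j\ge2$, the quotient $C^{(j)}/C^{(j-1)}$ is a direct sum of Koszul complexes. They belong to the pairs $(Q(\theta-l),P'(\theta-l'))$ with $l-l'=j$ and $(P(\theta-l),Q'(\theta-l'))$ with $l'-l=j$. For every $j\ge1$ these pairs are coprime, because no cross difference equals $j$. So these Koszul complexes are exact.

The quotient $C^{(1)}/C^{(0)}$ is a direct sum over the squares $w_l\otimes w'_l$. Each summand has one square, four edges and two vertices. By the coprimality for $j=1$, its edges map onto its vertices, and the kernel is free on $\Delta w''_l$ and
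\[
z_l=Q'(\theta-l-1)\,w_l\otimes v'_{l+1}+P(\theta-l)\,v_l\otimes w'_l.
\]
We have $\bd(w_l\otimes w'_l)=z_l-\Delta w''_l$. Hence $\Delta$ is injective and $C^{(1)}/\Delta M''$ is exact. This proves Step 1.

\emph{Step 2: there is a moderate section $\sigma_0$ of $Z_1=C_1\oplus M''_0\to Z_0=C_0$.} We have to lift the basis elements $v_d\otimes v'_0$ with the required bounds. The case $d=0$ is trivial. For $d>0$, Lemma \ref{lem:bezout} and \eqref{eq:tel} give
\begin{align*}
v_d\otimes v'_0&=\sum_au_a\,(Q_{a+1,d}v_d)\otimes(P'_{0,a-1}v'_0)\\
&=\Delta\sum_au_aP_{a,d-1}Q'_{1,a}v''_a
+\bd\sum_au_a\bigl(P_{a,d-1}v_a\otimes W'_{0,a}-W_{a,d}\otimes P'_{0,a-1}v'_0\bigr).
\end{align*}
Both sums have degree $O(d)$ and norm $\le p^{o(d)}$. For $d<0$, exchange the factors to lift $v_0\otimes v'_{-d}$, and multiply by $x^d$.

\emph{Step 3.} By Step 1, there is a unique $D$-linear map $\sigma_1\colon Z_1\to Z_2$ with $\bd\sigma_1=1-\sigma_0\bd$, and $(\sigma_0,\sigma_1)$ is a contracting homotopy. It remains to bound an element $z=(c,y)\in Z_2=C_2\oplus M''_1$ in terms of $\bd z=(\bd c+\Delta y,-\bd y)$. Lemma \ref{lem:div} (i) bounds $y$, and therefore $\bd c$. Write $c=\sum_lc_l\otimes w'_l$. One component of $\bd c$ is $\sum_l\bd c_l\otimes w'_l$, so the same lemma bounds each $c_l$. Altogether, if $d\ge\max\{2,\deg\bd z\}$, then $\deg z=O(d)$ and $\|z\|\le d^{O(1)}\|\bd z\|$. Thus $\sigma_1$ is moderate.
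\end{proof}

\begin{proof}[Proof of the ``if'' parts of Theorem \ref{thm:conv}]
(ii) The map $\Delta$ is a composite of maps $\Delta\otimes1$, each of which splits one factor into two and satisfies the hypothesis of Proposition \ref{prop:homotopy}. If $\sigma$ is the homotopy given there, then $\sigma\otimes1$ is a moderate contracting homotopy of the cone of $\Delta\otimes1$. We conclude by Lemma \ref{lem:moderate} and Proposition \ref{prop:complex}.

(i) Fix a large integer $c$. Consider the modules $\sH(P,Q)$ such that every root of $P$ is a root of $P_\nu$ minus $c$, and every root of $Q$ is a root of $Q_\nu$ plus $c$. Let $\mathcal T_\nu$ be the triangulated subcategory of $D^{\mathrm b}_{\mathrm{coh}}(\sD)$ that they generate. By (ii), a convolution of objects of $\mathcal T_1,\dots,\mathcal T_N$ is coherent. So it suffices to show that $\sH_\nu\in\mathcal T_\nu$.

By Lemma \ref{lem:contig} (i), we need only show that $\sK_\gamma\in\mathcal T_\nu$ when $\gamma$ is congruent to a root $\alpha$ of $P_\nu$ and to a root $\beta$ of $Q_\nu$. For $P=Q=(\theta-\gamma)/\pi$ we have $L=(1-x)P$, which gives an exact sequence
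\[
0\to\sH(1,1)\to\sH(P,P)\to\sK_\gamma\to0.
\]
The first term is a generator of $\mathcal T_\nu$. By Lemma \ref{lem:contig} (ii), the second is isomorphic to a generator with parameters $(\alpha-c;\beta+c)$.
\end{proof}

\subsection{Necessity of the conditions.}

For a pair $(P,Q)$ and $s\in\bZ_p$, consider the recurrence
\begin{equation}\label{eq:rec}
P(s-l)\phi(l)=Q(s-l-1)\phi(l+1).
\end{equation}
Given $a\in\bZ$, put
\[
\phi(l)=\frac{P_{a,l-1}(s)}{Q_{a+1,l}(s)}\quad(l\ge a),\qquad
\phi(l)=\frac{Q_{l+1,a}(s)}{P_{l,a-1}(s)}\quad(l\le a),
\]
as long as the denominators do not vanish. Thus $\phi(a)=1$. The \emph{two-sided sequence at $a$} uses both formulas and satisfies \eqref{eq:rec}. The \emph{right sequence at $a$} uses the first formula and is zero for $l<a$. It satisfies \eqref{eq:rec} except for an error $Q(s-a)$ at $l=a-1$. The \emph{left sequence at $a$} uses the second formula and is zero for $l>a$. Its only error is $P(s-a)$ at $l=a$.

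Given a sequence $\phi_\nu$ of subexponential growth for each factor, we define a linear form on $\Gamma(\sP,C_0^\dag)$ by
\begin{equation}\label{eq:form}
\lambda\Bigl(\sum_{l\in\bZ^N}f_l(\theta)v_l\Bigr)=\sum_lf_l(s)\,\phi_1(l_1)\cdots\phi_N(l_N).
\end{equation}
Its value on the boundary of an edge in the direction $\nu$ is the error of $\phi_\nu$ in \eqref{eq:rec} at that edge, multiplied by values of the other sequences.

\begin{proof}[Proof of the ``only if'' parts of Theorem \ref{thm:conv}]
(i) Suppose that $\alpha-\beta$ does not have type $1$, where, say, $Q_1(\beta)=0$ and $P_2(\alpha)=0$. We show that $H_0\Gamma(\sP,C^\dag)$ is not finitely generated over $B$. This suffices by Theorem \ref{thm:affine} and Proposition \ref{prop:complex}.

\emph{Choice of scales.} Put $s=\alpha$. Let $S$ be an infinite set of positive integers. Call a parameter $\gamma$ of any of the factors \emph{close along $S$} if there are $c>0$ and integers $t_\gamma(d)=O(d)$ such that $|s-\gamma-t_\gamma(d)|\le p^{-cd}$ for all $d\in S$. By assumption, there is an $S$ along which $\alpha$ and $\beta$ are close, with $t_\alpha(d)=0$ and $t_\beta(d)=d$. Shrink $S$ so that the set of close parameters is maximal, and fix one $c$ which works for all of them. In what follows, $d\in S$ is large.

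Fix $A,\varepsilon>0$ and let $|t|_\infty\le Ad+1$. If $\gamma$ is not close, maximality gives $|s-\gamma-t|>p^{-\varepsilon d}$. If $\gamma$ is close and $t\ne t_\gamma(d)$, the same bound holds, because then $|s-\gamma-t|=|t-t_\gamma(d)|$. A diagonal argument now gives integers $A_d\to\infty$ with $A_d\le d$ such that
\begin{equation}\label{eq:window}
|s-\gamma-t|\ge p^{-o(d)}\qquad\text{for }|t|_\infty\le A_dd+1,
\end{equation}
unless $\gamma$ is close and $t=t_\gamma(d)$.

\emph{Linear forms.} For each $\nu$ we choose an integer $a_\nu=a_\nu(d)=O(d)$ and a sequence $\phi_\nu$ by one of the following rules.
\begin{itemize}
\item If $Q_\nu$ has a close root, take the right sequence at the largest $t_\gamma(d)$ among the close roots of $Q_\nu$.
\item If $P_\nu$ has a close root, take the left sequence at the smallest $t_\gamma(d)$ among the close roots of $P_\nu$.
\item If neither has a close root, take the two-sided sequence at $0$.
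\end{itemize}
We use the first rule for $\nu=1$, the second for $\nu=2$, and any applicable rule otherwise. We use the formulas only for $|l|_\infty\le A_dd$ and put $\phi_\nu(l)=0$ elsewhere. By \eqref{eq:window} and Lemma \ref{lem:block} (i), $|\phi_\nu|\le p^{o(d)}$ everywhere. Let $\lambda_d$ be the form \eqref{eq:form}. Since $a_1\ge d$ and $a_2\le0$, it is supported on the vertices with $l_1-l_2\ge d$.

The errors in \eqref{eq:rec} are $O(p^{-cd})$, except at the two ends of the range, where they are $\le p^{o(d)}$. A fixed $y\in\Gamma(\sP,C^\dag_1)$ has coefficients $O(\eta^{A_dd})$ at those ends, for some $\eta<1$. Hence $|\lambda_d(\bd y)|\le p^{-cd+o(d)}$.

\emph{The contradiction.} Suppose that $H_0$ is generated by finitely many elements $z_i\in\Gamma(\sP,C_0^\dag)$. There is $c'\in(0,c]$ such that their coefficients satisfy $\|f_l\|=O(p^{-c'|l_1-l_2|_\infty})$, where $\|\cdot\|$ is the supremum norm on $\bZ_p$. The action of $B$ preserves this condition, since $x$ translates along the diagonal. Therefore every $z\in\Gamma(\sP,C_0^\dag)$ satisfies
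\[
|\lambda_d(z)|\le p^{-c'd+o(d)}.
\]
Let $a(d)=(a_1,\dots,a_N)$. Choose an infinite subset $S'\subset S$ so sparse that $a_1(d)-a_2(d)<d'$ and $d^2<d'$ whenever $d<d'$ in $S'$. Then $\lambda_d(v_{a(d')})=0$ for distinct $d,d'\in S'$. Since $a(d)=O(d)$, the series
\[
z=\sum_{d\in S'}p^{\lfloor c'd/2\rfloor}v_{a(d)}
\]
lies in $\Gamma(\sP,C_0^\dag)$. But $|\lambda_d(z)|\ge p^{-c'd/2}$ for $d\in S'$, a contradiction.

(ii) By (i), we may assume that all cross differences have type $1$. Suppose that $\alpha-\beta$ is a positive integer, with $Q_1(\beta)=P_2(\alpha)=0$, and put $s=\alpha$. Apply the same three rules without truncation, now calling $\gamma$ close if $t_\gamma=s-\gamma$ is an integer. We obtain exact solutions of \eqref{eq:rec}.

For a root $\beta'$ of $Q_\nu$ with $\nu\ne2$, the number $s-\beta'$ has type $1$. For a root $\alpha'$ of $P_\nu$ with $\nu\ne1$, so does $\alpha'-s$, which is congruent to $\alpha'-\beta$. By Lemma \ref{lem:block} (i), all the $\phi_\nu$ therefore grow subexponentially. The form $\lambda$ is non-zero and vanishes on boundaries. It also vanishes on the image of $\Delta$, because it is supported on $l_1>l_2$. So $\Delta$ is not surjective on $H_0\Gamma$.
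\end{proof}

\begin{proof}[Proof of Main Theorem \textup{(ii)}]
Theorem \ref{thm:conv} leaves one thing to prove. Suppose that all $\alpha_i-\beta_j$ have type $1$ and that, say, $\alpha_1-\beta_1\in\bZ_{>0}$. We must exclude isomorphisms other than $\Delta$. By Lemma \ref{lem:contig} and Theorem \ref{thm:conv}, we have $\sC_\pi(\balpha;\bbeta)\cong\sH_\pi(\balpha-c;\bbeta)$ for a large integer $c$.

Put $s=\alpha_1$. Let $\mathcal S$ be the $B$-module of series $\sum_{l\in\bZ}\phi(l)x^{s-l}$ with $\phi$ of subexponential growth. Then $\Hom_B(B/BL,\mathcal S)$ is the space of subexponential solutions of \eqref{eq:rec}.

For $(\balpha-c;\bbeta)$, every integer zero $t$ of $Q(s-t)$ is smaller than every integer zero of $P(s-t)$. So a solution is determined by one value, and the space has dimension $\le1$. For $(\balpha;\bbeta)$, it contains the right sequence at the largest integer zero of $Q(s-t)$ and the left sequence at the smallest integer zero of $P(s-t)$. These have disjoint supports, so the dimension is $\ge2$.
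\end{proof}

\begin{example}\label{ex}
Let $\gamma=\sum_{i\ge0}p^{e_i}$, where $e_0=1$ and $e_{i+1}=p^{2e_i}$. The partial sums show that $\gamma$ does not have type $1$. The least non-negative residue of $\gamma$ modulo $p^v$ is at most $2p^v/3$. Hence $|\gamma+t|\ge1/(3t)$ for $t>0$, and $-\gamma$ has type $1$. Thus $\sH_\pi(\gamma;\emptyset)\ast\sH_\pi(\emptyset;0)$ is not coherent, whereas $\sH_\pi(-\gamma;\emptyset)\ast\sH_\pi(\emptyset;0)\cong\sH_\pi(-\gamma;0)$.
\end{example}

\section{Hypergeometric Isocrystals.}

In this section the parameters lie in $K$, and $(m,n)\ne(0,0)$. Put $\ell(x)=1$ if $m\neq n$. If $m=n$, let $\ell(x)=1\pm x$ be the leading coefficient of $L$ in $\theta$, up to a constant. Let $T\subset\mathbb P^1_k$ consist of $0$, $\infty$ and the zero of $\ell$, if there is one, and put $X=\mathbb P^1_k\setminus T$. Let $E=E(P,Q)$ be the connection of rank $r$ defined by $L$, and let $e$ be its generator. It has the basis $\binom\theta ie$, $0\le i<r$.

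\subsection{Overconvergence.}

\begin{theorem}\label{thm:isoc}
The module $\sH(P,Q)({}^\dag T)$ is an overconvergent isocrystal of rank $r$ on $X$ if and only if all parameters lie in $\bZ_p$. In that case its underlying connection is $E$.
\end{theorem}

By inversion, we may assume that $m\ge n$ throughout the proof. Euclidean division by $L$ gives
\begin{equation}\label{eq:euclid}
\binom\theta j=\sum_{i<r}A_{j,i}(x)\binom\theta i+U_jL.
\end{equation}
By induction on $j$, the operator $\ell^jU_j$ is a polynomial in $x$ and $\theta$, and $\ell^jA_{j,i}$ is a polynomial in $x$ of degree $\le j$. The coefficients of the latter are polynomials in the parameters.

\begin{lemma}\label{lem:DR}
If all parameters lie in $\bZ_p$, then $|A_{j,i}|_{0,\rho}\le j^{r-1}$ for $j\ge1$ and $0<\rho\le1$.
\end{lemma}

\begin{proof}
The theorem of Dwork and Robba \cite{DR} gives this bound, for a given $\rho$, whenever $Ly=0$ has $r$ independent analytic solutions on the open disc of radius $\rho$ around a generic point of absolute value $\rho$.

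Suppose first that the $\alpha_i$ are rational and distinct modulo $\bZ$. We have the $r$ independent solutions
\[
x^{\alpha_i}\sum_{l\ge0}x^l\prod_{t=1}^l\frac{Q(\alpha_i+t-1)}{P(\alpha_i+t)}.
\]
Their coefficients are bounded by a power of $l$, by Lemma \ref{lem:block} (i). Moreover, $(1+z)^{\alpha_i}$ converges for $|z|<1$. So the bound holds for $\rho<1$, and for $\rho=1$ by continuity. The bound is a closed condition on the parameters, and the sequences $\balpha$ just considered are dense in $\bZ_p^m$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{thm:isoc}]
Let $\eta<1$. On the strict neighborhood defined by $\eta\le|x|\le\eta^{-1}$ and $|\ell|\ge\eta$, the lemma gives $|x^{-j}A_{j,i}|\le j^{r-1}\eta^{-3j}$. This bounds $\partial^{[j]}e$. The other basis vectors satisfy similar bounds, since $\binom\theta j\binom\theta i$ is an integral combination of the $\binom\theta{j'}$ with $j'\le j+i$. Letting $\eta\to1$, we see that $E$ is overconvergent.

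Multiply \eqref{eq:euclid} by $\ell^j$ and apply Lemma \ref{lem:div} (i). It shows that $\ell^jU_j$ has degree $O(j)$ and polynomially bounded norm. A local section of $\sD^\dag_{\sP,\bQ}({}^\dag T)$ has the form $u=\sum a_j\binom\theta j$, with $a_j$ decaying exponentially on a strict neighborhood. Hence $\sum a_jA_{j,i}$ and $\sum a_jU_j$ converge at a high enough level. This gives
\[
\sD^\dag_{\sP,\bQ}({}^\dag T)=\bigoplus_{i<r}\sO_{\sP,\bQ}({}^\dag T)\binom\theta i\ +\ \sD^\dag_{\sP,\bQ}({}^\dag T)L.
\]
The sum is direct. Indeed, the continuous projection $u\mapsto\sum_{j,i}a_jA_{j,i}\binom\theta i$ kills $uL$ for every $u$ of finite order, hence for every $u$.
\end{proof}

\subsection{Fibers, and parameters outside $\bZ_p$.}

Let $\xi\in V^\times$. Left multiplication by $x-\xi$ is injective on $\sD$. Its cokernel is $\Lambda$, placed at the reduction of $\xi$. Hence the fiber of $\sH(P,Q)$ at $\xi$ is the cokernel of
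\begin{equation}\label{eq:fiber}
L_\xi\colon\Lambda\to\Lambda,\qquad L_\xi f=Pf-\xi Qf(\theta+1).
\end{equation}
If the parameters lie in $\bZ_p$ and $\xi$ reduces into $X$, then $\sH(P,Q)$ has no $(x-\xi)$-torsion, by what we have just proved. In that case $L_\xi$ is injective, by Lemma \ref{lem:div} (ii) and the snake lemma.

\begin{proof}[Proof of the ``only if'' part of Theorem \ref{thm:isoc}]
For $\gamma\in K$, put
\[
I(\gamma)=\int_{\bZ_p}\log|(s-\gamma)/\pi|\,ds.
\]
We have $I(\gamma)=0$ for $\gamma\in\bZ_p$. Otherwise $I(\gamma)>0$, because $|s-\gamma|=\max\{|s-\gamma_0|,|\gamma_0-\gamma|\}$ for a nearest point $\gamma_0\in\bZ_p$. In this case the integrand is locally constant, so $j^{-1}\log|\binom\gamma j|\to I(\gamma)$.

Assume that we have an isocrystal of rank $r$. Its sections over $\sP\setminus T$ form a projective module of rank $r$ over an affinoid algebra, on which differential operators act continuously \cite[4.1.4]{Ber1}. The span of the $\binom\theta ie$ with $i<r$ is closed and contains every $\binom\theta je$. So it is the whole module, and these $r$ elements form a basis. The convergence of the isocrystal gives $|A_{j,i}(0)|\le|A_{j,i}|_{0,1}\le p^{o(j)}$. Setting $x=0$ in \eqref{eq:euclid}, we get $|\binom\alpha j|\le p^{o(j)}$ for each root $\alpha$ of $P$. Hence all $\alpha_i$ lie in $\bZ_p$. If $m=n$, inversion gives the same for the $\beta_j$.

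Let $m>n$, and suppose that some $\beta_j$ is not in $\bZ_p$. Abbreviate $|\cdot|_{s,p^{-h}}$ to $|\cdot|_s$. As $h\to\infty$, the mean of $\log(|P|_s/|Q|_s)$ over $s\in\bZ/p^h\bZ$ tends to $-\sum I(\beta_j)<0$. So for each large $h$ there are $\kappa<1$ and positive weights $c_s$, indexed by $s\in\bZ/p^h\bZ$, with $c_{s+1}|P|_{s+1}=\kappa c_s|Q|_s$. For the norm $\|f\|'=\max c_s|f|_s$ on $\Lambda_h$, this means that
\[
\|Pf\|'=\kappa\|Qf(\theta+1)\|'.
\]
By Weierstrass division on each disc, there is a subspace $W\subset\Lambda_h$ of dimension $\le n$ such that every $g\in\Lambda_h$ can be written as $g=Qf(\theta+1)+w$ with $w\in W$, both terms having norm $\le\|g\|'$. Then $g=-L_1f+w+Pf$ and $\|Pf\|'\le\kappa\|g\|'$. Iterating, we obtain $\Lambda_h=L_1\Lambda_h+W$. This holds for all large $h$, so the fiber at $1$ has dimension $\le n<r$, a contradiction.
\end{proof}

\section{Frobenius Structures.}

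The parameters again lie in $\bZ_p$. Since $\pi^{q^d-1}=(-p)^{(q^d-1)/(p-1)}$, the constructions below apply equally to $q^d$ and $F^d$.

\subsection{Frobenius pull-back.}

We have $F^*B=\bigoplus_{j=0}^{q-1}x^j\otimes B$. A function $f\in\Lambda$ acts by $f(\theta)(x^j\otimes b)=x^j\otimes f(q\theta+j)b$. This is the chain rule for polynomials $f$, and it follows in general by continuity.

A \emph{Frobenius datum} from $(P',Q')$ to $(P,Q)$ is a tuple $(g_0,\dots,g_{q-1};u)$ in $\Lambda$ such that $L'\cdot\sum x^j\otimes g_j=1\otimes uL$. Explicitly, this means that
\begin{equation}\label{eq:datum}
\begin{gathered}
P'(q\theta+j)g_j=Q'(q\theta+j-1)g_{j-1}\qquad(0<j<q),\\
P'(q\theta)g_0=uP,\qquad Q'(q\theta+q-1)g_{q-1}=u(\theta+1)Q.
\end{gathered}
\end{equation}
A datum defines a morphism $\Phi\colon\sH(P',Q')\to F^*\sH(P,Q)$. The termwise product of two data is a datum for the products of the pairs.

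We first construct data for a linear factor $(\theta-\gamma)/(\epsilon\pi)$. Let the primed factor have the same sign $\epsilon$ and the parameter $q\gamma+a$, where $a$ is an integer with $0\le a<q$. Put $z=\theta-\gamma$, and put $c_t=(qz+t-a)/(\epsilon\pi)$ for $0\le t<q$. For $t\ne a$, this is a unit of $\Lambda$. Morita's function $\Gamma_p$ \cite{Mor} is a locally analytic unit. The ratio $\Gamma_p(y+1)/\Gamma_p(y)$ is $-y$ if $|y|=1$, and $-1$ otherwise. Put
\[
G=\prod_{i=1}^{\log_pq}\Gamma_p(p^iz)\Big/\prod_{t=1}^a(qz-t),
\]
with an additional factor $(-1)^z$ if $p=2$ and $\epsilon=1$. The functional equation and the value of $\pi^{q-1}$ give $G(\theta+1)/G(\theta)=q\prod_{t\ne a}c_t$. Hence \eqref{eq:datum} is satisfied by
\begin{equation}\label{eq:linear}
\begin{aligned}
u&=G^{-1},& g_j&=G(\theta+1)^{-1}\textstyle\prod_{t>j}c_t&&\text{if }(m,n)=(1,0),\\
u&=G,& g_j&=G\textstyle\prod_{t<j}c_t&&\text{if }(m,n)=(0,1).
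\end{aligned}
\end{equation}

\begin{proposition}\label{prop:frob}
Let $(P',Q')$ be obtained from $(P,Q)$ by replacing each parameter $\gamma$ by $q\gamma+a_\gamma$, where $a_\gamma\in\{0,\dots,q-1\}$ depends only on the value of $\gamma$. Then the product of the data \eqref{eq:linear} defines an isomorphism $\sH(P',Q')\to F^*\sH(P,Q)$. In particular, $\sH_\pi(q\balpha;q\bbeta)\cong F^*\sH_\pi(\balpha;\bbeta)$.
\end{proposition}

\begin{proof}
Let $y_0,\dots,y_{q-1}$ be the basis of $\Lambda^q$. Consider the complex
\begin{equation}\label{eq:split}
0\to\Lambda^{q-1}\to\Lambda^q\to\Lambda\to0.
\end{equation}
Its first map sends the $j$-th basis vector to $P'(q\theta+j)y_j-Q'(q\theta+j-1)y_{j-1}$ for $0<j<q$, and its second map sends $y_j$ to $g_j$. The maximal minors of the first map are polynomials, and they equal the $g_j$ up to signs and a common unit. They have no common zero $s\in\bZ_p$: if $s$ is a parameter, then $g_{a_s}(s)\ne0$, and otherwise no $g_j$ vanishes at $s$. So they generate the unit ideal of $\Lambda$, and \eqref{eq:split} is split exact.

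Let $\be\in\Lambda$ be the characteristic function of $q\bZ_p$. Then $B=\bigoplus_{j=0}^{q-1}B\be x^{-j}$, and the summands with $j>0$ add up to $B(1-\be)$. The map $b\mapsto b(1\otimes1)$ identifies $B\be$ with $F^*B$, because it sends $x^{j+ql}f(\theta)\be$ to $x^j\otimes x^lf(q\theta)$.

Now consider the chain map given by the datum. In degree $1$ it is $b\mapsto b(1\otimes u)$. Since $u$ is a unit, this is surjective with kernel $B(1-\be)$. In degree $0$ it sends $\be x^{-j}$ to $1\otimes g_j$. Moreover,
\[
\be x^{-j}L'=P'(\theta+j)\,\be x^{-j}-Q'(\theta+j-1)\,\be x^{-(j-1)}.
\]
So the sequence $0\to B(1-\be)\xrightarrow{\cdot L'}B\to F^*B\to0$ is the tensor product of \eqref{eq:split} with $F^*B$ over $\Lambda$, and it is exact. Thus the chain map is surjective with exact kernel.
\end{proof}

\subsection{Existence of Frobenius structures.}

Write $E_\pi(\balpha;\bbeta)$ for the overconvergent isocrystal on $X$ given by $\sH_\pi(\balpha;\bbeta)$.

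\begin{theorem}\label{thm:exist}
If $F^*E_\pi(\balpha;\bbeta)\cong E_\pi(\balpha;\bbeta)$, then $\balpha$ and $\bbeta$ are $q$-stable. Conversely, for $q$-stable $\balpha$ and $\bbeta$, we have $F^*\sH_\pi(\balpha;\bbeta)\cong\sH_\pi(\balpha;\bbeta)$ in each of the following cases: all parameters lie in $\frac1{q-1}\bZ$; no $\alpha_i-\beta_j$ lies in $\bZ_{>0}$; no $\alpha_i-\beta_j$ lies in $\bZ_{\le0}$.
\end{theorem}

A $q^d$-stable sequence is rational, and finitely many rational elements of $\bZ_p$ lie in some $\frac1{q^d-1}\bZ$. So this theorem and Proposition \ref{prop:frob} give Main Theorem (iii) and the first assertion of (iv).

\begin{lemma}\label{lem:exp}
Let $m\ge n$, and let $(P',Q')$ be obtained from $(P,Q)$ by multiplying the parameters by $q$. If $E(P',Q')\cong E(P,Q)$ as overconvergent isocrystals, then $\balpha$ is $q$-stable.
\end{lemma}

\begin{proof}
The isomorphism is defined on a closed annulus $\rho_1\le|x|\le\rho_2$ with $\rho_1<\rho_2<1$. The elements $\binom\theta ie$, $i<r$, span a $\theta$-stable free module over the open unit disc. By Lemma \ref{lem:DR}, $\binom\theta j$ has operator norm $\le(j+r)^{r-1}$ for each $|\cdot|_{0,\rho}$. So $\Lambda$ acts on the sections over the disc and over the annulus, and the isomorphism commutes with this action.

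Make a constant change of basis to $e_1,\dots,e_r$, so that modulo $x$ each $e_i$ is a generalized eigenvector of $\theta$ with eigenvalue $\alpha_i$. Let $e_{i,h}$ be the result of applying the characteristic function of $\alpha_i+p^h\bZ_p$ to $e_i$. The $j$-th Mahler coefficient of that function has absolute value $\le p^{-\lfloor j/p^h\rfloor}$. Hence the matrix $S_h$ of the $e_{i,h}$ is bounded by $p^{O(h)}$ on the open unit disc. Also $S_h(0)=1$. It follows that $\det S_h$ has $O(h)$ zeros in $|x|\le\rho_2$.

Let $\zeta^{p^h}=1$. After extending scalars, the locally constant function $\zeta^\theta$ acts as an automorphism which is semilinear over $x\mapsto\zeta x$. It multiplies $e_{i,h}$ by $\zeta^{\alpha_i}$. So the zeros of $\det S_h$ come in orbits of size $p^h$, and for large $h$ there are none in $|x|\le\rho_2$. Then $|\det S_h|=1$ on that disc.

Do the same for $(P',Q')$, and let $Y_h$ be the matrix of the isomorphism in the resulting bases. It is bounded by $p^{O(h)}$ on the annulus, and $|\det Y_h|_{0,\rho}$ does not depend on $h$. By equivariance under the $\zeta^\theta$, its $(i,j)$ entry involves only powers $x^l$ with $l\equiv q\alpha_j-\alpha_i\pmod{p^h}$.

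Take $\rho=\sqrt{\rho_1\rho_2}$. Expanding the determinant, we find a permutation $\sigma_h$ such that all the entries $(\sigma_h(j),j)$ have $\rho$-norm $\ge p^{-O(h)}$. On the other hand, the term in $x^l$ of any entry has $\rho$-norm $\le p^{O(h)}(\rho_1/\rho_2)^{|l|_\infty/2}$. Hence there are integers $l_{j,h}=O(h)$ with
\[
q\alpha_j-\alpha_{\sigma_h(j)}\equiv l_{j,h}\pmod{p^h}.
\]
Iterating, we get $(q^{m!}-1)\alpha_j\equiv n_h\pmod{p^h}$ with integers $n_h=O(h)$. Such a sequence $n_h$ is eventually constant, so $(q^{m!}-1)\alpha_j\in\bZ$. Now $(q^{m!}-1)(q\alpha_j-\alpha_{\sigma_h(j)}-l_{j,h})$ is an integer of size $O(h)$ which is divisible by $p^h$. It vanishes for large $h$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We begin with the converse. In each of the three cases, $(q\balpha;q\bbeta)$ can be ordered so that it has the same classes and the same set $R$ as $(\balpha;\bbeta)$. So the assertion follows from Proposition \ref{prop:frob} and Lemma \ref{lem:contig} (ii).

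For the first assertion, the signs play no role, so we may assume by inversion that $m\ge n$. By Proposition \ref{prop:frob} and Lemma \ref{lem:exp}, $\balpha$ is $q$-stable, and in particular rational. If $m=n$, inversion gives the same for $\bbeta$.

If $m>n$, then $X=\Gm$, and so $\sH_\pi(\balpha;\bbeta)\cong\sH_\pi(q\balpha;q\bbeta)$. Let $\mathbf b$ consist of $m-n$ copies of a large integer, and convolve with $\sH_\pi(\emptyset;\mathbf b)\cong\sH_\pi(\emptyset;q\mathbf b)$. All cross differences are negative rational numbers. So Theorem \ref{thm:conv} gives $\sH_\pi(\balpha;\bbeta,\mathbf b)\cong\sH_\pi(q\balpha;q\bbeta,q\mathbf b)$. By the case $m=n$, the sequence $(\bbeta,\mathbf b)$ is $q$-stable, and hence so is $\bbeta$.
\end{proof}

\subsection{Frobenius traces.}

\begin{definition}\label{def:sum}
Let $\balpha$ and $\bbeta$ be $q$-stable. Fix a permutation $\tau$ of the $m+n$ indices, preserving the two groups, such that $\alpha_{\tau(i)}\equiv q\alpha_i$ and $\beta_{\tau(j)}\equiv q\beta_j$ modulo $\bZ$. For each cycle $c$ of $\tau$, of length $f$, choose one of its parameters, $\alpha_i$ or $\beta_j$. For $y\in k_f^\times$, put accordingly
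\[
t_c(y)=\psi(\Tr y)\,\tilde y^{(q^f-1)\alpha_i}\qquad\text{or}\qquad t_c(y)=\psi(-\Tr y^{-1})\,\tilde y^{(q^f-1)\beta_j}.
\]
If $\tau$ has $N$ cycles, put
\[
H_k(\xi)=(-1)^{N-1}\sum_{\prod_c\Nm y_c=\xi}\ \prod_ct_c(y_c)\qquad(\xi\in k^\times),
\]
where traces and norms are taken to $k$. Define $H_{k_d}$ in the same way over $k_d$, using $q^d$, $\tau^d$ and $\psi\circ\Tr_{k_d/k}$.
\end{definition}

For parameters in $\frac1{q-1}\bZ$ and $\tau=\mathrm{id}$, this is $(-1)^{m+n-1}$ times Katz's sum \cite[(8.2.7)]{Katz}, as in Miyatani's Theorem. The following theorem completes the proof of Main Theorem.

\begin{theorem}\label{thm:trace}
Let $\balpha$ and $\bbeta$ be $q$-stable, and suppose that no $\alpha_i-\beta_j$ lies in $\bZ_{\le0}$. Then there is an isomorphism $F^*E_\pi(\balpha;\bbeta)\to E_\pi(\balpha;\bbeta)$ whose $d$-th iterate has trace $H_{k_d}(\xi)$ at $\tilde\xi$, for all $d\ge1$ and $\xi\in X(k_d)$.
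\end{theorem}

\begin{lemma}\label{lem:trace}
Let $(g_j;u)$ be a Frobenius datum from $(P,Q)$ to itself, and suppose that $Q(-1)\ne0$. For $\xi\in X(k)$, the trace of $\Phi$ on the fiber at $\tilde\xi$ is
\[
\frac1{1-q}\sum_{j=0}^{q-2}\tilde\xi^{\,j}g_j(s_j),\qquad\text{where } s_j=\frac j{1-q}.
\]
\end{lemma}

\begin{proof}
On the target and the source of \eqref{eq:fiber}, the datum induces the operators
\[
\Theta_0f=\sum_{j=0}^{q-1}\tilde\xi^{\,j}g_j\,f(q\theta+j),\qquad\Theta_1f=u\,f(q\theta).
\]
For large $h$, both map $\Lambda_{h+1}$ continuously into $\Lambda_h$. So both are completely continuous on $\Lambda_h$. By \cite{Ser}, the trace of such an operator is the sum of its non-zero eigenvalues with multiplicities. Moreover, the generalized eigenspace for $\kappa\neq0$ is finite-dimensional, and it has a unique stable complement on which $\Theta_i-\kappa$ is bijective.

These eigenspaces do not depend on $h$, so the decompositions pass to $\Lambda$. They are respected by the injective map $L_{\tilde\xi}$, since $\Theta_0L_{\tilde\xi}=L_{\tilde\xi}\Theta_1$. Therefore the trace on the cokernel is $\tr\Theta_0-\tr\Theta_1$.

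The only class modulo $p^h$ fixed by $s\mapsto qs+j$ is that of $s_j$. On that class, the operator $f\mapsto g\,f(q\theta+j)$ is triangular in the powers of $\theta-s_j$, with diagonal entries $q^ig(s_j)$. So its trace is $g(s_j)/(1-q)$. Finally, $s_{q-1}=-1$, and the last equation of \eqref{eq:datum} at $\theta=-1$ gives $g_{q-1}(-1)=u(0)$. Hence $\tr\Theta_1$ cancels the term $j=q-1$ of $\tr\Theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Write $E=E_\pi(\balpha;\bbeta)=E(P,Q)$. Its dual $E^\vee$ is defined by the adjoint operator $P(-\theta)-xQ(-\theta-1)$. This operator has the parameters $-\alpha_i$ with sign $+1$, and the parameters $-\beta_j-1$ with sign $(-1)^{p+1}$. By hypothesis, its set $R$ is empty. So Lemma \ref{lem:contig} (ii) allows us to replace its $m+n$ parameters by their representatives $\gamma_i\in(-1,0]$ modulo $\bZ$. In particular, $-1$ is then not a parameter.

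We have $\gamma_{\tau(i)}=q\gamma_i+a_i$ with $0\le a_i<q$. Proposition \ref{prop:frob} gives an isomorphism $\Phi\colon E^\vee\to F^*E^\vee$. Its transpose is an isomorphism $F^*E\to E$ with the same traces, so it suffices to compute those of $\Phi$.

The datum $(g_{i,j};u_i)$ of the $i$-th linear factor gives an isomorphism between isocrystals of rank one. Such an isomorphism is unique up to a constant. We rescale the datum so that it is multiplication by
\[
x^{a_i}\exp\bigl(\pi(x-x^q)\bigr)\qquad\text{or}\qquad x^{a_i}\exp\bigl((-1)^p\pi(x^{-1}-x^{-q})\bigr),
\]
according as the index belongs to $\balpha$ or to $\bbeta$. The composite of these isomorphisms around a cycle $c$ of length $f$ then has the value $t_c(y)$ at $\tilde y$, for $y\in k_f^\times$.

The composite of two data $(g'_j;u')$ and $(g_j;u)$ is the datum for $q^2$ with
\[
g''_{j'+qj}=g'_{j'}(q\theta+j)\,g_j,\qquad u''=u'(q\theta)\,u,
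\]
and similarly for more factors. Let $(g^c_J)$ be the composite around $c$. Apply Lemma \ref{lem:trace} to it over $k_f$. By Fourier inversion on $k_f^\times$,
\[
g^c_J\Bigl(\frac J{1-q^f}\Bigr)=-\sum_{y\in k_f^\times}t_c(y)\,\tilde y^{-J}\qquad(0\le J\le q^f-2).
\]
Take $J=j(q^f-1)/(q-1)$ with $0\le j\le q-2$. All the $q$-adic digits of $J$ equal $j$, and $J/(1-q^f)=s_j=qs_j+j$. Hence
\[
\prod_{i\in c}g_{i,j}(s_j)=-\sum_{y\in k_f^\times}t_c(y)\,\widetilde{\Nm y}^{\,-j}.
\]
Multiply these identities over all cycles and insert the result into Lemma \ref{lem:trace} for $\Phi$. By the orthogonality of the characters of $k^\times$, the trace is $H_k(\xi)$.

The $d$-th iterate of $\Phi$ comes from the product of the $d$-fold composites of the linear data. These composites are normalized in the same way with respect to $q^d$. So the same argument over $k_d$ gives the trace $H_{k_d}(\xi)$.
\end{proof}

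\begin{thebibliography}{Miy2}
\bibitem[Ami]{Ami} Y. Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France 92 (1964).
\bibitem[Ber1]{Ber1} P. Berthelot, \emph{$\sD$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996).
\bibitem[Ber2]{Ber2} P. Berthelot, \emph{Introduction \`a la th\'eorie arithm\'etique des $\sD$-modules}, Ast\'erisque 279 (2002).
\bibitem[Beu]{Beu} F. Beukers, \emph{Fields of definition of finite hypergeometric functions}, 2017 MATRIX Annals, Springer, 2019.
\bibitem[Boy]{Boy} M. Boyarsky, \emph{$p$-adic gamma functions and Dwork cohomology}, Trans. Amer. Math. Soc. 257 (1980).
\bibitem[CM]{CM} G. Christol and Z. Mebkhout, \emph{Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques II}, Ann. of Math. 146 (1997).
\bibitem[Cre]{Crew} R. Crew, \emph{Rigidity and Frobenius structure}, Doc. Math. 22 (2017).
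\bibitem[Dw1]{Dw1} B. Dwork, \emph{Generalized Hypergeometric Functions}, Oxford Univ. Press, 1990.
\bibitem[Dw2]{Dw2} B. Dwork, \emph{On exponents of $p$-adic differential modules}, J. Reine Angew. Math. 484 (1997).
\bibitem[DR]{DR} B. Dwork and P. Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. 259 (1980), 559--577.
\bibitem[Huy1]{Huy1} C. Huyghe, \emph{$\sD^\dag(\infty)$-affinit\'e des sch\'emas projectifs}, Ann. Inst. Fourier 48 (1998).
\bibitem[Huy2]{Huy2} C. Noot-Huyghe, \emph{Un th\'eor\`eme de comparaison entre les faisceaux d'op\'erateurs diff\'erentiels de Berthelot et de Mebkhout--Narv\'aez-Macarro}, J. Algebraic Geom. 12 (2003).
\bibitem[Kat]{Katz} N. M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Studies 124, Princeton Univ. Press, 1990.
\bibitem[Ked]{Ked} K. S. Kedlaya, \emph{Frobenius structures on hypergeometric equations}, Contemp. Math. 779 (2022); arXiv:1912.13073.
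\bibitem[LZ]{LZ} C. Liu and H. Zhang, \emph{A comparison theorem for $p$-adic GKZ hypergeometric $\mathcal D$-modules and complexes}, arXiv:2610.12918.
\bibitem[LS]{LS} F. Loeser and C. Sabbah, \emph{\'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. 66 (1991).
\bibitem[Miy1]{Miy1} K. Miyatani, \emph{$p$-adic generalized hypergeometric equations from the viewpoint of arithmetic $\sD$-modules}, Amer. J. Math. 142 (2020); arXiv:1607.04852.
\bibitem[Miy2]{Miy2} K. Miyatani, \emph{Generalized hypergeometric arithmetic $\sD$-modules under a $p$-adic non-Liouvilleness condition}, arXiv:1901.03488.
\bibitem[Mor]{Mor} Y. Morita, \emph{A $p$-adic analogue of the $\Gamma$-function}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975).
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES 12 (1962).
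\bibitem[VM]{VM} D. Vargas-Montoya, \emph{Alg\'ebricit\'e modulo $p$, s\'eries hyperg\'eom\'etriques et structures de Frobenius fortes}, arXiv:1911.09486.
\end{thebibliography}

\end{document}
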